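# A short proof of the Orlik–Randell conjecture for chain type singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varolgunes proved the Orlik–Randell conjecture on the Seifert matrix of a chain type singularity using Lefschetz bifibrations, the geometry of roots of trinomials, and induction on the number of variables. We give a short proof of his full theorem that uses none of these. If a distinguished basis consists of consecutive elements of an orbit of an isometry $\Phi$ of the Seifert form, then the Cayley–Hamilton theorem forces the entries of its Seifert matrix to be Taylor coefficients of $1/\det(1-t\Phi)$. For chain type singularities, the Lefschetz fixed point formula gives this determinant.

## 1. Introduction

Let $n\ge 1$, and let $a_1,\dots,a_n$ be positive integers with $a_n\ge2$. The chain type polynomial
$$p(z)=z_1^{a_1}z_2+\dots+z_{n-1}^{a_{n-1}}z_n+z_n^{a_n}$$
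has an isolated singularity at the origin. (If $a_n=1$, the origin is not a critical point.) Put
$$r_0=1,\qquad r_i=a_{n-i+1}\cdots a_n,\qquad d=r_n,\qquad \mu=\sum_{i=0}^n(-1)^{n-i}r_i .$$
Define integers $\alpha_k'$ and $\alpha_k$ by
$$P(t)=\prod_{i=0}^n(1-t^{r_i})^{(-1)^{n-i}}=\sum_{k\ge0}\alpha_k't^k,\qquad \frac1{P(t)}=\sum_{k\ge0}\alpha_kt^k .$$
Let $S$ be the upper triangular $\mu\times\mu$ matrix with $S_{ij}=\alpha_{j-i}$ for $i\le j$.

Let $M=p^{-1}(1)$ and $H=\widetilde H_{n-1}(M;\mathbb Z)$. Let $L$ be the Seifert form on $H$, normalised as in [V] and recalled in §2.2.

**Theorem** (Varolgunes [V, Theorem 1.3]). *There are a diffeomorphism $\phi:M\to M$ and a class $v\in H$ with the following properties, where $\Phi=\phi_*:H\to H$.*

1. *$\phi^{d}$ is the identity.*
2. *$\Phi^{-\mu}$ is the monodromy operator.*
3. *$\Phi$ preserves $L$.*
4. *For every $k\in\mathbb Z$, the sequence $\Phi^kv,\dots,\Phi^{k+\mu-1}v$ is a distinguished basis of $H$.*
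5. *The Seifert matrix of each of these bases is $S$.*
6. *$v+\alpha_1'\Phi v+\dots+\alpha_\mu'\Phi^\mu v=0$.*

Taking $v_i=\Phi^iv$ for $i\in\mathbb Z/d$ gives the Orlik–Randell conjecture in the form of [V, Theorem 1.2].

### Previous work

Orlik and Randell [OR] computed the integral monodromy of $p$ and conjectured its Seifert matrix. Aramaki and Takahashi [AT] proved the mirror statement for matrix factorizations.

The only earlier proof of the theorem that I know is the one in [V]. It glues branched covers of two Lefschetz fibrations inside a weighted projective space. It then identifies the vanishing cycles with explicit matching cycles, using a Lefschetz bifibration and results of Egerváry and others on roots of trinomials. Finally, it computes their intersection numbers by induction on $n$, using dual systems of vanishing paths. Polishchuk and Varolgunes [PV] sketch a categorical version, again by matching cycles and recursion.

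### What is new

The contribution of this note is the proof. The hard part of the theorem in [V] is (5). We show that it follows by linear algebra from (3), (4) and the characteristic polynomial of $\Phi$. Part (4) needs only symmetry and continuity, and the characteristic polynomial needs only Euler characteristics. Thus we never locate a vanishing cycle or count intersection points. We use no result of [V], and the classical facts that we do use are stated in §2.

Several ingredients have precedents.

- The map $\phi$, the Morsification $p+sz_1$ and the use of spiralling paths come from [V]. Step 2 below is a homological form of an observation in [PV, §§1.2–1.3]: a symmetry of this Morsification is isotopic to $\phi$ and generates a distinguished system of paths.
- Step 3 uses Milnor's fixed point method [M, §9]. The resulting product appears in the work of Ebeling and Gusein-Zade on roots of the monodromy [EG].
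- Relations between triangular Toeplitz matrices and characteristic polynomials of roots of the monodromy occur in [OR], [BH] and [AT], and in Cecotti and Vafa's treatment of models with cyclic symmetry [CV].

## 2. Preliminaries

Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. With the convention $z_{n+1}=1$, we have $p=\sum_{j=1}^n z_j^{a_j}z_{j+1}$. For $s\in\mathbb C$ put
$$f_s=p+sz_1 .$$

### 2.1. Weights and critical points

Define $w_{n+1}=0$ and $w_j=(1-w_{j+1})/a_j$. Then $0<w_j<1$ for $j\le n$, and $p$ is weighted homogeneous of degree $1$ with weights $w_1,\dots,w_n$. Unwinding the recursion gives
$$1-w_1=1-\frac1{a_1}+\frac1{a_1a_2}-\dots+\frac{(-1)^n}{a_1\cdots a_n}=\frac\mu d. \tag{2.1}$$

**Lemma.** *The only critical point of $p$ is the origin. For $s\ne0$, all critical values of $f_s$ are nonzero.*

*Proof.* Let $z$ be a critical point of $f_s$. Euler's identity gives $0=\sum_j w_jz_j\partial_jf_s=p(z)+w_1sz_1$, so $f_s(z)=(1-w_1)sz_1$. Both claims therefore follow if we show that $sz_1=0$ forces $z=0$ and $s=0$.

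Put $m_0=sz_1$ and $m_j=z_j^{a_j}z_{j+1}$. Then $0=z_j\partial_jf_s=m_{j-1}+a_jm_j$ for $1\le j\le n$. So $m_0=0$ implies $m_n=0$, that is, $z_n=0$. For $j=n,\dots,2$ in turn, consider
$$0=\partial_jf_s=z_{j-1}^{a_{j-1}}+a_jz_j^{a_j-1}z_{j+1}.$$
The last term vanishes: for $j=n$ because $a_n\ge2$, and for $j<n$ because $z_{j+1}=0$. Hence $z_{j-1}=0$. Thus $z=0$, and $s=\partial_1f_s(0)=0$. ∎

An isolated weighted homogeneous singularity of degree $1$ has Milnor number $\prod_j(1-w_j)/w_j$ [MO]. For $p$ this equals
$$(1-w_1)\prod_{j=1}^n\frac{1-w_{j+1}}{w_j}=(1-w_1)\,d=\mu .$$
In particular $\mu\ge 1$.

Let $V_m\subset\mathbb C^n$ be the subspace on which the first $n-m$ coordinates vanish. For $1\le m\le n$, the restriction $p|_{V_m}$ is the chain type polynomial with exponents $a_{n-m+1},\dots,a_n$. Its Milnor number is therefore
$$\mu_m=\sum_{i=0}^m(-1)^{m-i}r_i .$$
We also put $\mu_0=1$.

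### 2.2. The Milnor fibre and classical facts

Choose a Milnor ball and a disc of values that serve for all the $p|_{V_m}$ simultaneously. For $\rho>0$, the dilation $\rho*z=(\rho^{w_j}z_j)_j$ multiplies $p$ by $\rho$. After such a change of coordinates, the disc is the closed unit disc $D$. The ball becomes an ellipsoid $B$, which is invariant under all diagonal unitary maps.

The Milnor fibre is now $F=M\cap B$. For each $\rho\ge1$, the manifold $M$ is transverse to $\rho*\partial B$, because $p^{-1}(1/\rho)$ is transverse to $\partial B$. Hence $M$ deformation retracts onto $F$, and $H=\widetilde H_{n-1}(F)$.

We use the following four textbook facts.

**(F1) Milnor fibres and small deformations** ([M, §§6–7], [AGV, §2.1]). The Milnor fibre of an isolated singularity in $m$ variables is homotopy equivalent to a bouquet of $(m-1)$-spheres, and their number is the Milnor number.

There is $\varepsilon>0$ such that the following hold for $|s|\le\varepsilon$. The fibres of $f_s$ over $D$ are transverse to $\partial B$. The function $f_s$ has $\mu$ critical points in $B$, counted with multiplicity, and their values lie in the interior of $D$. A critical point has multiplicity one exactly when it is nondegenerate.

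The manifolds $F_s=f_s^{-1}(1)\cap B$ thus form a fibre bundle over the disc $|s|\le\varepsilon$. We use this bundle to identify each $\widetilde H_{n-1}(F_s)$ with $H$.

**(F2) Distinguished bases** ([AGV, Theorem 2.1], [E, §1]). Suppose that $f_s|_B$ is a *Morsification*, meaning that it has $\mu$ nondegenerate critical points with distinct values. A *vanishing path* is an embedded path in $D$ from $1$ to a critical value that meets no other critical value. It determines a vanishing cycle in $H$, up to sign.

A *distinguished system* consists of one vanishing path to each critical value, with the paths disjoint except at $1$ and numbered in the clockwise order in which they leave $1$, starting from $\partial D$. The corresponding vanishing cycles, with any signs, form a basis of $H$. Such a basis is called *distinguished*.

**(F3) The Seifert form** ([AGV, §§2.3, 2.5], [E, §2]). Let $\langle\,,\rangle$ be the intersection pairing. The variation operator $\operatorname{Var}:H_{n-1}(F,\partial F)\to H$ of the Milnor fibration is surjective, and the Seifert form is determined by
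$$L(x,\operatorname{Var}y)=(-1)^{n(n+1)/2}\langle y,x\rangle .$$
For every distinguished basis $\delta_1,\dots,\delta_\mu$,
$$L(\delta_i,\delta_i)=1,\qquad L(\delta_i,\delta_j)=0\quad\text{for } i>j. \tag{2.2}$$
For $i<j$ one has $L(\delta_i,\delta_j)=(-1)^{n(n-1)/2}\langle\delta_i,\delta_j\rangle$, so $L$ is normalised as in [V, §2]. It is $(-1)^{n(n+1)/2}$ times the transpose of the linking form used in [E].

**(F4) The fixed point formula** (see [M, §9]). The Lefschetz number of a finite order diffeomorphism of a compact manifold, possibly with boundary, equals the Euler characteristic of its fixed set. This is the Hopf trace formula applied to an equivariant triangulation.

## 3. Proof of the theorem

### Step 1. The symmetry: parts (1), (2) and (3)

Define diagonal unitary maps $\phi$ and $R_\tau$, for $\tau\in\mathbb R$, by
$$\phi(z)=(\zeta_jz_j)_j,\quad \zeta_j=\mathbf e\!\left(\frac{(-1)^{j-1}}{a_j\cdots a_n}\right),\qquad R_\tau(z)=\big(\mathbf e(w_j\tau)z_j\big)_j .$$
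They preserve $B$ and satisfy $p\circ\phi=p$ and $p\circ R_\tau=\mathbf e(\tau)p$. The root of unity $\zeta_j$ has order $r_{n-j+1}$, which divides $d$. This proves (1).

The maps $R_\tau$, $0\le\tau\le1$, carry $M$ once counterclockwise around the unit circle, so $R_1$ induces the monodromy. A diagonal map $\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ preserving $p$ is determined by $\lambda_1$, because $\lambda_{j+1}=\lambda_j^{-a_j}$. By (2.1), both $R_1$ and $\phi^{-\mu}$ have first entry $\mathbf e(-\mu/d)$. Hence $R_1=\phi^{-\mu}$, which proves (2).

The map $\phi$ is a holomorphic automorphism of $p:B\cap p^{-1}(D)\to D$ over the identity of $D$. It therefore commutes with $\operatorname{Var}$ and preserves intersection numbers. This proves (3).

Finally, $f_s\circ\phi=f_{\zeta_1s}$. So the maps $\phi:F_{\zeta_1s}\to F_s$ form an automorphism of the bundle in (F1), covering a rotation of the disc $|s|\le\varepsilon$. By continuity in $s$,
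$$\phi:F_{\zeta_1s}\to F_s\ \text{ induces }\Phi\text{ on }H\text{ for every }|s|\le\varepsilon. \tag{3.1}$$

### Step 2. Rotating the Morsification: part (4)

For $\theta\in\mathbb R$, let $g_\theta$ be the restriction to $B$ of $p+\varepsilon\,\mathbf e(\theta/d)\,z_1$. Then
$$g_\theta\circ R_{\theta/\mu}=\mathbf e(\theta/\mu)\,g_0\qquad(\theta\in\mathbb R), \tag{3.2}$$
$$g_k=g_0\circ\phi^k\qquad(k\in\mathbb Z). \tag{3.3}$$
Identity (3.2) holds because $1/d+w_1/\mu=1/\mu$, by (2.1). Identity (3.3) holds because $\zeta_1=\mathbf e(1/d)$.

*The critical values.* By (F1), $g_0$ has a critical point $q$. Its value $c$ satisfies $|c|<1$, and $c\neq0$ by the Lemma. By (3.2),
$$c_\theta=\mathbf e(\theta/\mu)\,c$$
is a critical value of $g_\theta$. By (3.3), the $\mu$ distinct numbers $c_0,\dots,c_{\mu-1}$ are then critical values of $g_0$. Since $g_0$ has only $\mu$ critical points counted with multiplicity, it is a Morsification with exactly these critical values. By (3.2), every $g_\theta$ is a Morsification whose critical values all have modulus $|c|$.

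*The paths.* Fix a logarithm $\lambda$ of $c$, and consider the spirals
$$\gamma_\theta(u)=e^{u\lambda}\,\mathbf e(u\theta/\mu),\qquad 0\le u\le1 .$$
The path $\gamma_\theta$ runs from $1$ to $c_\theta$, and $|\gamma_\theta(u)|=|c|^u$ is strictly decreasing. So $\gamma_\theta$ is a vanishing path for $g_\theta$. If $\theta$ is an integer, it is also a vanishing path for $g_0$.

For each $k\in\mathbb Z$, the paths $\gamma_k,\dots,\gamma_{k+\mu-1}$ form a distinguished system for $g_0$. Indeed, suppose that $\gamma_i(u)=\gamma_j(u')$ with $0<|i-j|<\mu$. Comparing moduli gives $u=u'$. Then $u(i-j)/\mu\in\mathbb Z$, so $u=0$. Moreover, the initial velocity $\lambda+2\pi\sqrt{-1}\,j/\mu$ of $\gamma_j$ has fixed negative real part and increasing imaginary part, so it turns clockwise as $j$ increases.

*The cycles.* Let $\pm v_\theta\in H$ be the vanishing cycle of $g_\theta$ along $\gamma_\theta$. It is obtained by taking a small sphere in a Morse chart at the critical point $R_{\theta/\mu}(q)$ and transporting it along the path. The function, the critical point and the path all depend smoothly on $\theta$, and the path meets no critical value before its endpoint. By the Morse lemma with parameters and Ehresmann's theorem, the resulting spheres can be chosen, locally in $\theta$, to form a continuous family in the bundle of (F1). Hence $\pm v_\theta$ is locally constant, and so constant. Put $v=v_0$.

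In particular, $v$ is a vanishing cycle of $g_k$ along $\gamma_k$ for every integer $k$. By (3.3), $\phi^k$ carries a vanishing sphere of $g_k$ along $\gamma_k$ to a vanishing sphere of $g_0$ along the same path. By (3.1),
$$\Phi^kv\ \text{ is a vanishing cycle of }g_0\text{ along }\gamma_k .$$
Since any $\mu$ consecutive paths form a distinguished system, (F2) gives (4).

### Step 3. The characteristic polynomial

We claim that
$$\det(1-t\Phi)=P(t). \tag{3.4}$$

Fix $k\ge1$, and let $m\in\{0,\dots,n\}$ be the largest index with $r_m\mid k$. Since $r_0\mid r_1\mid\dots\mid r_n$, we have $r_i\mid k$ exactly when $i\le m$. As $\zeta_j$ has order $r_{n-j+1}$, the fixed subspace of $\phi^k$ is $V_m$.

The fixed set of $\phi^k$ in $F$ is therefore the Milnor fibre of $p|_{V_m}$ if $m\ge1$, and is empty if $m=0$. In both cases its Euler characteristic is $1+(-1)^{m-1}\mu_m$. By (F4),
$$1+(-1)^{n-1}\operatorname{tr}\Phi^k=1+(-1)^{m-1}\mu_m ,$$
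that is,
$$\operatorname{tr}\Phi^k=(-1)^{n-m}\mu_m=\sum_{i:\ r_i\mid k}(-1)^{n-i}r_i .$$
Consequently
$$\log\det(1-t\Phi)=-\sum_{k\ge1}\frac{t^k}{k}\operatorname{tr}\Phi^k=-\sum_{i=0}^n(-1)^{n-i}\sum_{l\ge1}\frac{t^{r_il}}{l}=\log P(t).$$
This proves (3.4). In particular, $P$ is a polynomial of degree $\mu$.

### Step 4. Cayley–Hamilton: parts (5) and (6)

By (3.4) and the Cayley–Hamilton theorem,
$$P(\Phi^{-1})=\sum_{j=0}^{\mu}\alpha_j'\Phi^{-j}=0. \tag{3.5}$$
The product defining $P$ shows that $t^\mu P(1/t)=(-1)^{n+1}P(t)$. Hence $P(\Phi)=0$ as well, which proves (6).

For $k\in\mathbb Z$ put $\beta_k=L(v,\Phi^kv)$. By (3),
$$L(\Phi^iv,\Phi^jv)=\beta_{j-i}. \tag{3.6}$$
By (4) and the triangularity (2.2),
$$\beta_0=1,\qquad \beta_k=0\quad\text{for } -\mu<k<0. \tag{3.7}$$
Apply (3.5) to $\Phi^kv$ and pair with $v$ on the left. This gives
$$\sum_{j=0}^{\mu}\alpha_j'\,\beta_{k-j}=0 .$$
If $k\ge1$, every index $k-j$ exceeds $-\mu$, so the terms with negative index vanish by (3.7). The remaining sum is the coefficient of $t^k$ in $P(t)\sum_{l\ge0}\beta_lt^l$. The constant coefficient of this product is $1$. Therefore
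$$\sum_{k\ge0}L(v,\Phi^kv)\,t^k=\frac1{P(t)} .$$
So $\beta_k=\alpha_k$ for all $k\ge0$. Together with (3.6) and (3.7), this proves (5) and completes the proof of the theorem. ∎

**Example.** For $(a_1,a_2)=(2,3)$ we have $\mu=4$ and $1/P(t)=(1+t+t^2)/(1-t^6)$. The first row of $S$ is $(1,1,1,0)$, in agreement with the example in the introduction of [V].
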